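\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Fermat quartic and eight fixed points]{Recognizing the Fermat quartic K3 surface from the eight fixed points of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oguiso's characterization of the Fermat quartic by solvable and nilpotent groups of maximal order. It uses neither Mukai's classification, nor Niemeier lattices, nor the Torelli theorem.
\end{abstract}

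\maketitle

\section{Introduction}

This note gives an elementary proof of theorem \ref{main} below, which is due to Oguiso \cite{Og}.

All surfaces are complex, and K3 surfaces are not assumed to be projective. We put $\zeta_n:=e^{2\pi i/n}$ and $\mu_n:=\langle\zeta_n\rangle$. The cyclic group and the generalized quaternion group of order $n$ are written $C_n$ and $Q_n$. Let
$$X_4:=(x_1^4+x_2^4+x_3^4+x_4^4=0)\subset\mathbf P^3$$
be the Fermat quartic, with hyperplane class $H_4$. Permuting the coordinates and multiplying them by fourth roots of unity, we get a solvable group
$$\tilde F_{384}:=(\mu_4^4/\mu_4)\rtimes S_4\subset\Aut(X_4)$$
of order $2^9\cdot3$. We fix a Sylow $2$-subgroup $\tilde F_{128}$ of it. The actions of these two groups on $X_4$ are called standard.

\begin{definition}
A \emph{K3 group} on a K3 surface $X$ is a finite group $G$ acting faithfully on $X$. We regard $G$ as a subgroup of $\Aut(X)$. We write $(G,X)\simeq(G',X')$ if some isomorphism $X\to X'$ conjugates $G$ onto $G'$.
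\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{Og}}]\label{main}
Let $G$ be a K3 group on $X$.
\begin{enumerate}
\item If $G$ is solvable, then $|G|\le2^9\cdot3$. When equality holds, $\Pic(X)^G=\mathbf ZH$ with $(H^2)=4$, and $(G,X)\simeq(\tilde F_{384},X_4)$ with the standard action.
\item If $G$ is nilpotent, then $|G|\le2^9$. When equality holds, $\Pic(X)^G=\mathbf ZH$ with $(H^2)=4$, and $(G,X)\simeq(\tilde F_{128},X_4)$ with the standard action.
\end{enumerate}
\end{theorem}

The proof in \cite{Og} has three parts. The bounds come from the classification of symplectic groups by Mukai \cite{Mu} and Xiao \cite{Xi}. The degree $(H^2)=4$ comes from Kondo's embedding into a Niemeier lattice \cite{Ko} and a calculation with the Golay code. The equation comes from a case study of the four-dimensional representations of $Q_{16}$. Since then, Brandhorst and Hashimoto \cite{BHa} have classified the extensions of Mukai's maximal groups, and Brandhorst and Hofmann \cite{BHo} have classified K3 groups in general. These results go far beyond theorem \ref{main}, but they rest on the symplectic classification, the Torelli theorem and machine computations with lattices.

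Our argument takes place instead at one fixed point of a symplectic involution. In the extremal case, the way the stabilizer of this point permutes the other seven fixed points forces it to contain the two reflections $\diag(i,1)$ and $\diag(1,i)$. The Riemann--Hurwitz formula and the Hodge index theorem show that the curves fixed by these reflections are linearly equivalent and have self-intersection $4$. They are two coordinate plane sections of the Fermat quartic, so the degree and the equation are found together. The bounds are obtained by averaging numbers of fixed points. The only result on automorphisms of K3 surfaces that we quote is Nikulin's table of these numbers.

Several ideas are borrowed, although we prove everything we need of them. The averaging method and the facts on symplectic Sylow subgroups are Mukai's \cite{Mu}; see also \cite{DK}. From \cite{Og} we take the observation that the invariant Picard group of $Q_{16}$ has rank one, the use of the holomorphic Lefschetz formula against non-symplectic elements of order $3$, and the use of $\GL(4,\mathbf F_2)$ at the end of section 6. Frantzen \cite{Fr} studied extensions of Mukai's groups by applying the Riemann--Hurwitz formula to the fixed curve of an antisymplectic involution. The relation between quartic equations and automorphisms of order $4$ fixing a curve of genus $3$ is also known \cite{Yo,AS,MT}.

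Section 2 sets up the fixed point counts. Section 3 derives the theorem from three propositions, whose proofs occupy sections 4, 5 and 6.

\section{Counting fixed points after Nikulin and Mukai}

Let $G$ be a K3 group on $X$, and let $\omega_X$ be a non-zero holomorphic $2$-form. The rule $g^*\omega_X=\alpha(g)\omega_X$ gives an exact sequence
$$1\longrightarrow K\longrightarrow G\overset{\alpha}{\longrightarrow}\mu_I\longrightarrow1 .$$
The letters $K$, $\alpha$ and $I$ keep this meaning throughout. Elements and subgroups of $K$ are called \emph{symplectic}.

The stabilizer $G_p$ of a point $p$ acts linearly in suitable local coordinates. It therefore embeds in $\GL(T_pX)$, where $\alpha$ becomes the determinant. In particular $K_p\subset\SL(2,\mathbf C)$, so $K_p$ has at most one involution. If $g\in G$ has a finite fixed locus $X^g$, the holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{hol}
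1+\alpha(g)^{-1}=\sum_{p\in X^g}\frac1{\det(1-dg_p)} .
\end{equation}

\begin{theorem}[{\cite{Ni}; see also \cite[Chapter 15]{Hu}}]\label{nikulin}
Every $g\in K$ has order at most $8$, and $X^g$ is finite if $g\ne1$. The Euler number $e(X^g)$ is as follows.
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\operatorname{ord}g&1&2&3&4&5&6&7&8\\\hline
e(X^g)&24&8&6&4&4&2&3&2\\\hline
\end{array}$$
\end{theorem}

For a non-empty subset $A\subset K$ we define the mean
$$m(A):=\frac1{|A|}\sum_{g\in A}e(X^g).$$
Every subgroup $L\subset K$ satisfies
\begin{equation}\label{crude}
m(L)\le8+16/|L| ,
\end{equation}
with equality only if all its non-trivial elements are involutions. The numbers of elements of orders $1,2,4,8$ are $1,1,2,4$ in $C_8$, and $1,1,10,4$ in $Q_{16}$, and $1,3,20,8$ in $Q_{16}\times C_2$. Hence
\begin{equation}\label{values}
m(C_8)=6,\qquad m(Q_{16})=5,\qquad m(Q_{16}\times C_2)=9/2 .
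\end{equation}

\begin{lemma}\label{mean}
Let $L$ be a subgroup of $K$.
\begin{enumerate}
\item $m(L)$ is an integer, and $m(L)\ge m(K)\ge5$.
\item If $m(L)=5$, then $m(gL)=5$ for all $g\in K$, and $H^{1,1}(X,\mathbf R)^L$ is spanned by a $G$-invariant K\"ahler class.
\item The Euler function satisfies $\varphi(I)\le m(L)-3$. In particular, if $m(L)\le6$, then $I\in\{1,2,3,4,6\}$.
\item If $|G|\ge2^9$, then $I\le12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V:=H^*(X,\mathbf Q)$. By the topological Lefschetz formula, $e(X^g)$ is the trace of $g$ on $V$. Thus $m(L)=\dim V^L$. Since $X$ is K\"ahler \cite{Si}, averaging gives a $G$-invariant K\"ahler class $\kappa$. The space $V^K\otimes\mathbf C$ contains $H^0$, $H^4$, $\kappa$, $\omega_X$ and $\overline\omega_X$. This proves (1).

If $m(L)=5$, these span $V^L\otimes\mathbf C$, so every $g\in K$ is the identity on $V^L$. As $m(gL)$ is the trace of $g$ composed with the projector onto $V^L$, we get (2).

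For (3) we may assume $I>1$. A generator of $G/K$ acts on the rational vector space $V^K$. It has a primitive $I$-th root of unity as an eigenvalue, hence all $\varphi(I)$ of them. It also has the eigenvalue $1$ at least three times.

For (4) we use (3) and \eqref{crude} repeatedly. First, $\varphi(I)\le21$, so $I\le66$ and $|K|\ge8$. Then $m(K)\le10$, so $I\le18$ and $|K|>16$. Then $m(K)\le8$, so $I\le12$.
\end{proof}

\section{Three propositions which imply the main theorem}

\begin{proposition}\label{two}
A symplectic $2$-group $P$ has order at most $2^7$. If $|P|\ge2^6$, then $m(P)\le6$.
\end{proposition}

\begin{proposition}\label{fermat}
Let $G$ be a K3 group on $X$ such that a Sylow $2$-subgroup of $K$ has order $2^7$.
\begin{enumerate}
\item $I$ is not divisible by $3$.
\item If $I=4$, then $\Pic(X)^G=\mathbf ZH$ with $(X,H)\simeq(X_4,H_4)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{odd}
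Let $G$ be a K3 group, and let $u$ be the odd part of $|K|$.
\begin{enumerate}
\item If $G$ is solvable and $|G|\ge2^9\cdot3$, then $u\le3$.
\item If $G$ is nilpotent and $|G|\ge2^9$, then $u=1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of theorem \ref{main} from the three propositions]
Suppose that $G$ is solvable of order at least $2^9\cdot3$, or nilpotent of order at least $2^9$. Let $P$ be a Sylow $2$-subgroup of $K$, so that $|G|=u\,|P|\,I$. By proposition \ref{odd} we have $|P|\,I\ge2^9$. Since $I\le12$ by lemma \ref{mean}(4), this gives $|P|\ge2^6$. Proposition \ref{two} and lemma \ref{mean}(3) now give $I\in\{1,2,3,4,6\}$, and so $|P|=2^7$ and $I\in\{4,6\}$. By proposition \ref{fermat}(1), $I=4$. Hence $|G|=2^9u$, which proves both bounds.

By proposition \ref{fermat}(2) we may assume that $X=X_4$ and $\Pic(X)^G=\mathbf ZH_4$. Then $G$ acts by projective transformations. Such a transformation preserves the Hessian surface $(x_1x_2x_3x_4)^2=0$, so its matrix is monomial. The non-zero entries have equal fourth powers because $X_4$ is preserved. Thus $G\subset\tilde F_{384}$. Comparing orders, we find $G=\tilde F_{384}$ in case (1). In case (2), $G$ is a Sylow $2$-subgroup of $\tilde F_{384}$, hence conjugate in it to $\tilde F_{128}$.
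\end{proof}

\section{Symplectic $2$-groups}

\begin{proof}[Proof of proposition \ref{two}]
We may assume $P\ne1$. Choose a central involution $z\in P$ and a point $p\in X^z$. The group $P$ permutes the eight points of $X^z$. The stabilizer $P_p\subset\SL(2,\mathbf C)$ is cyclic or generalized quaternion, and it has no element of order $16$. So $|P_p|\le16$ and $|P|\le2^7$. Moreover,
\begin{equation}\label{extreme}
\text{if $|P|=2^7$, then $P$ is transitive on $X^z$ and $P_p\simeq Q_{16}$.}
\end{equation}

Now let $|P|\ge2^6$, so that $|P_p|\ge8$. If $P_p$ contains $C_8$, then $m(P)\le m(C_8)=6$. Otherwise $P_p\simeq Q_8$ and $|P|=2^6$, and we count the involutions of $P$ other than $z$. Each of them exchanges $p$ with some other point $q\in X^z$. For a given $q$, those which do so lie in one coset of $P_p\cap P_q$. Their total number is therefore at most
$$\sum_{q\in X^z\setminus\{p\}}|P_p\cap P_q|=\sum_{g\in P_p}\bigl(|X^g\cap X^z|-1\bigr)=7+7+6\cdot3=32 .$$
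It follows that $m(P)\le(24+33\cdot8+30\cdot4)/64<7$.
\end{proof}

\section{The stabilizer of a point and the Fermat equation}

We turn to proposition \ref{fermat}. Let $P$ be a Sylow $2$-subgroup of $K$, of order $2^7$. Take $z$ and $p$ as in section 4, and put $Q:=P_p\simeq Q_{16}$. Let $\Gamma$ be the stabilizer of $p$ in the normalizer $N_G(P)$. Then $Q=\Gamma\cap P$ is normal in $\Gamma$.

We have $\alpha(\Gamma)=\mu_I$. Indeed, a second central involution of $P$ would give a subgroup $Q_{16}\times C_2$, whose mean \eqref{values} is not an integer. So $N_G(P)$ centralizes $z$ and acts on $X^z$, and $N_G(P)=P\Gamma$ by \eqref{extreme}. Finally, $G=K\cdot N_G(P)$ by the conjugacy of the Sylow subgroups of $K$.

We identify $\Gamma$ with its image in $\GL(T_pX)$, in a basis for which $Q$ is generated by
$$a=\begin{pmatrix}\zeta_8&0\\0&\zeta_8^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
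Thus $z=a^4=b^2=-1$. The sets $X^a\subset X^{a^2}\subset X^z$ have $2$, $4$ and $8$ points. Accordingly, the non-free orbits of $\langle a\rangle$ on $X$ are
\begin{equation}\label{orbits}
\{p\},\qquad\{q\},\qquad\{r,r'\}=X^{a^2}\setminus X^a,\qquad\Omega=X^z\setminus X^{a^2},
\end{equation}
where $|\Omega|=4$. The group $\Gamma$ normalizes $\langle a\rangle$, the only cyclic subgroup of order $8$ in $Q$. As $\Gamma$ fixes $p$, it preserves each of these four sets.

\begin{lemma}\label{scalar}
$\Gamma$ contains the scalar matrix $\zeta_{2I}$.
\end{lemma}

\begin{proof}
Take $d\in\Gamma$ with $\det d=\zeta_I$. It permutes the two eigenlines of $a$. Multiplying by $b$ if necessary, we may assume $d=\diag(\lambda,\lambda')$. Multiplying by a power of $a$, we may also assume that $d$ fixes a point of $\Omega$. Since $d$ commutes with $a$, it then fixes $\Omega$ pointwise. So does
$$dbd^{-1}b^{-1}=\diag(\lambda/\lambda',\lambda'/\lambda).$$
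This commutator is a diagonal element of $Q$, that is, a power of $a$. Hence it is $\pm1$, and $\lambda'=\pm\lambda$. So $d$ or $da^2$ is a scalar of determinant $\zeta_I$, namely $\pm\zeta_{2I}$. Since $-1\in\Gamma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of proposition \ref{fermat}(1)]
If $3\mid I$, then $\Gamma$ contains the scalar $g=\zeta_3$. The non-abelian group $Q$ acts faithfully, hence irreducibly, on $T_qX$. So $g$ acts there as a scalar too. This scalar has order $3$ and determinant $\alpha(g)=\zeta_3^2$, so it is again $\zeta_3$.

Since $(ga)^9=a$, we have $X^{ga}=\{p,q\}$. Let $\tau_p,\tau_q\in\{\pm\sqrt2\}$ be the traces of $a$ on the two tangent spaces. For $ga$, the left side of \eqref{hol} is $1+\zeta_3=-\zeta_3^{-1}$, and the denominators are $1-\zeta_3\tau+\zeta_3^2=-\zeta_3(1+\tau)$ with $\tau=\tau_p,\tau_q$. Therefore
$$1=\frac1{1+\tau_p}+\frac1{1+\tau_q}=\tau_p+\tau_q-2 ,$$
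which is impossible.
\end{proof}

From now on $I=4$. By lemma \ref{scalar}, $\Gamma$ contains
$$s:=\zeta_8a=\diag(i,1),\qquad t:=\zeta_8a^{-1}=\diag(1,i),$$
and $st^{-1}=a^2$. Let $C$ and $D$ be the connected components of $X^s$ and $X^t$ through $p$. They are smooth curves. The diagonal elements $a$, $s$, $t$ preserve each of them, while $b$ interchanges them.

\begin{lemma}\label{degree}
The curves $C$ and $D$ meet transversally, exactly at $p,q,r,r'$. They have the same class $H\in\Pic(X)$. This class is ample, $(H^2)=4$, and $\Pic(X)^G=\mathbf ZH$.
\end{lemma}

\begin{proof}
A point of $C\cap D$ is fixed by $a^2=st^{-1}$. The intersection there is transversal, because a non-trivial element of finite order in $\SL(2,\mathbf C)$ fixes no non-zero vector. Each orbit in \eqref{orbits} which meets $C$ is contained in $C$, and then also in $D=b(C)$. Since $a^2$ fixes no point of $\Omega$, it follows that $C\cap\Omega=\emptyset$.

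The group $\langle a\rangle$ acts faithfully on $T_pC$, hence on $C$. In the Riemann--Hurwitz formula for $C\to C/\langle a\rangle$, the orbits $\{p\}$, $\{q\}$, $\{r,r'\}$ contribute $7$, $7$, $6$ if they lie on $C$. The total is even and $p\in C$, so $q\in C$. Put $\delta=1$ if $r,r'\in C$, and $\delta=0$ otherwise. Let $\gamma$ be the genus of $C/\langle a\rangle$. By adjunction,
\begin{equation}\label{rh}
(C^2)=\deg K_C=16\gamma-2+6\delta,\qquad(C\cdot D)=2+2\delta .
\end{equation}

The effective divisor $C+D$ is $Q$-invariant, and $m(Q)=5$. By lemma \ref{mean}(2), its class is a $G$-invariant K\"ahler class. So $C+D$ is ample and $(C+D)^2>0$. As $(C^2)=(D^2)$, the divisor $C-D$ is orthogonal to $C+D$, and $(C-D)^2\le0$ by the Hodge index theorem. These two inequalities say that
$$-(C\cdot D)<(C^2)\le(C\cdot D).$$
By \eqref{rh}, the only solution is $\gamma=0$, $\delta=1$. Thus $(C^2)=(C\cdot D)=4$.

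Now $(C-D)^2=0$, so $C-D$ vanishes in $H^2(X,\mathbf R)$, again by the index theorem. Since $\Pic(X)$ embeds in $H^2(X,\mathbf R)$, the two curves have the same class $H$, which is ample and $G$-invariant. The group $\Pic(X)^G\subset H^{1,1}(X,\mathbf R)^Q$ has rank one. It is generated by $H$, because the intersection form is even and $(H^2)=4$.
\end{proof}

The following lemma finishes the proof of proposition \ref{fermat}(2).

\begin{lemma}
$(X,H)\simeq(X_4,H_4)$.
\end{lemma}

\begin{proof}
The curve $C$ has genus $3$, and $D|_C=p+q+r+r'$ is a canonical divisor. At each of these four points $t$ acts on the tangent line of $C$ by $i$, since $t$ is the identity on $D$ and $\alpha(t)=i$. If $C$ were hyperelliptic, the four points would form two unramified fibres of the double cover $C\to\mathbf P^1$. Then $t$ would induce an automorphism of $\mathbf P^1$ with multiplier $i$ at two fixed points, whereas such multipliers are inverse to each other. So $C$ and $D\simeq C$ are not hyperelliptic.

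Since $H^1(\mathcal O_X)=0$, the restriction $H^0(X,H)\to H^0(C,K_C)$ is onto, with one-dimensional kernel. The same holds for $D$. Hence the ample system $|H|$ defines a finite morphism $\Phi:X\to\mathbf P^3$ which embeds $C$ and $D$ as smooth quartics in two distinct planes. The surface $W:=\Phi(X)$ thus has degree at least $4$. As $(H^2)=4$, it is a quartic, and $X\to W$ is birational.

On $\mathbf P^3$, the automorphisms $s$ and $t$ have order $4$ and fix pointwise the planes of $\Phi(C)$ and $\Phi(D)$ respectively. Represent them by matrices with eigenvalues $1,1,1,\pm i$. These matrices commute up to a scalar, and the scalar is $1$ because conjugation preserves the triple eigenvalue. So in suitable coordinates
$$s=\diag(1,1,\pm i,1),\qquad t=\diag(1,1,1,\pm i).$$
The equation of $W$ is semi-invariant under both matrices. It is divisible by neither $x_3$ nor $x_4$, so it is invariant, and has the form
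$$f(x_1,x_2)+c_3x_3^4+c_4x_4^4=0 .$$
The sections $x_3=0$ and $x_4=0$ are smooth, so $c_3c_4\ne0$ and $f$ has four distinct roots. Hence $W$ is smooth, and the finite birational morphism $X\to W$ is an isomorphism.

The roots of $f$ on the line $x_3=x_4=0$ are $p,q,r,r'$. The automorphism $a$ acts on this line, fixing $p,q$ and exchanging $r,r'$. In a coordinate with $(p,q,r)=(0,\infty,1)$, we therefore have $r'=-1$. So the roots of $f$ form a harmonic quadruple, as do those of $x_1^4+x_2^4$. A linear change of $x_1,x_2$ and a rescaling of $x_3,x_4$ give the Fermat equation.
\end{proof}

\section{Odd primes in solvable and nilpotent K3 groups}

It remains to prove proposition \ref{odd}.

\begin{lemma}[cf.\ \cite{Mu}]\label{sylow}
Let $\ell$ be an odd prime dividing $|K|$, and let $S$ be a Sylow $\ell$-subgroup of $K$.
\begin{enumerate}
\item $S$ is one of $C_3$, $C_3^2$, $C_5$, $C_7$.
\item The centralizer in $K$ of an element $\sigma$ of order $\ell$ has order at most $36$.
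\item If $S\simeq C_3^2$, then no involution of $K$ centralizes $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By theorem \ref{nikulin}, $\ell$ is $3$, $5$ or $7$, and $S$ has exponent $\ell$. The integer $m(S)$ is then $6+18/|S|$, $4+20/|S|$ or $3+21/|S|$.

(2) The centralizer acts on $X^\sigma$, which has at most $6$ points. A point stabilizer centralizes the non-scalar element $\sigma$ of $\SL(2,\mathbf C)$, so it is cyclic. Its order is a multiple of $\ell$ and at most $8$. For $\ell=3,5,7$ this gives the bounds $6\cdot6$, $4\cdot5$, $3\cdot7$.

(3) The mean $m(C_2\times C_3^2)=(24+8+8\cdot6+8\cdot2)/18$ is not an integer.
\end{proof}

\begin{proof}[Proof of proposition \ref{odd}(2)]
If $u>1$, the nilpotent group $K$ has a central element of odd prime order. Lemmas \ref{sylow}(2) and \ref{mean}(4) then give $|G|\le36\cdot12<2^9$, a contradiction.
\end{proof}

For the solvable case we use two textbook facts on finite groups \cite[Chapters 5 and 6]{Go}.
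\begin{enumerate}
\item[(a)] (Hall--Higman.) If a solvable group has no non-trivial normal subgroup of order prime to $\ell$, then its largest normal $\ell$-subgroup contains its own centralizer.
\item[(b)] Let a group $A$ of odd order act on a $2$-group $B$, and let $B'$ be an $A$-stable normal subgroup. Then the map of fixed subgroups $B^A\to(B/B')^A$ is onto.
\end{enumerate}

\begin{proof}[Proof of proposition \ref{odd}(1)]
Suppose $u>3$. Let $\ell$ be the largest prime factor of $u$, and let $S$ be a Sylow $\ell$-subgroup of $K$. Then $S$ is $C_7$, $C_5$ or $C_3^2$. Let $O$ be the largest normal subgroup of $K$ of order prime to $\ell$, and put $N:=OS$. Note that $O$ is normal in $G$. Since $S$ is abelian, (a) applied to $K/O$ shows that $N$ is normal in $K$ and that
$$K/N\subset\Aut(N/O)=\Aut(S).$$
By lemma \ref{mean}(4) we have $|K|\ge2^9\cdot3/12=128$. Below we use \eqref{crude} and lemma \ref{mean}(1),\,(3) without further mention.

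\smallskip\noindent\emph{Case $S\simeq C_7$.}
Here $|K/O|\le42$, so $O\ne1$ and $m(O)\le16$. All elements of $N\setminus O$ have order $7$. So $m(N)=(m(O)+6\cdot3)/7<5$, a contradiction.

\smallskip\noindent\emph{Case $S\simeq C_5$.}
Here $|K/O|\le20$, so $|O|\ge7$ and $m(O)\le10$. From $m(N)=(m(O)+4\cdot4)/5$ we get $m(N)=5$ and $m(O)=9$. Hence $I\le6$ and $|O|\le16$, so $|G|\le480\,|K/N|$. This forces $K/N\simeq C_4$. A coset $kN$ generating $K/N$ consists of elements of order $4$ or $8$. So $m(kN)\le4$, contrary to lemma \ref{mean}(2).

\smallskip\noindent\emph{Case $S\simeq C_3^2$.}
Now $O$ is a $2$-group, and $K/N$ is a $2$-subgroup of $\GL(2,\mathbf F_3)$. Take a chief series of $N$ through $O$. Its factors inside $O$ are irreducible $\mathbf F_2[S]$-modules; let $j$ be their number. None is trivial, by (b) and lemma \ref{sylow}(3). So each has order $4$, and the kernel of the action on it is a line in $S\simeq\mathbf F_3^2$. Call these lines \emph{special}. They are distinct, for otherwise (b) would give an element of order $3$ whose centralizer has order at least $16\cdot9>36$.

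Let $1\ne\sigma\in S$. By Sylow's theorem in $O\langle\sigma\rangle$, the elements of order $3$ in $\sigma O$ are the $O$-conjugates of $\sigma$. The other elements have order $6$. By (b), the centralizer of $\sigma$ in $O$ has order $4$ if $\langle\sigma\rangle$ is special, and order $1$ if not. So $m(\sigma O)=(6+3\cdot2)/4=3$ in the first case, and $m(\sigma O)=6$ in the second. In particular, $K/N$ permutes the special lines. Summing over the nine cosets of $O$ in $N$, we get
\begin{equation}\label{nine}
9\,m(N)=m(O)+48-6j,\qquad|O|=4^j .
\end{equation}

If $j=0$, then $|K|\ge128$ forces $K/N$ to be a Sylow $2$-subgroup of $\GL(2,\mathbf F_3)$. This group has order $16$ and contains $C_8\simeq\mathbf F_9^\times$. So $K$ contains $C_8$, whence $I\le6$ and $|G|\le144\cdot6$. If $j=1$, then $m(O)\le12$, so $m(N)\le6$ and $I\le6$. The $2$-group $K/N$ preserves a line, so $|K/N|\le4$, and again $|G|\le144\cdot6$. Both bounds contradict $|G|\ge2^9\cdot3$.

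So $j\ge2$ and $m(O)\le9$. By \eqref{nine}, $j=2$, $m(O)=9$ and $m(N)=5$. Therefore $O\simeq C_2^4$ and $I\le6$. We claim that $K/N\subset\{\pm1\}$. An element $kN$ of order $4$ would have $m(kN)\le4$ as before. If $kN$ is an involution with eigenvalues $1$ and $-1$, then $\langle k,N\rangle/O\simeq S_3\times C_3$. Two thirds of the elements of $kN$ then map to elements of order $6$, so $m(kN)\le(8+2+2)/3=4$. Lemma \ref{mean}(2) excludes both possibilities, and the claim follows. Thus $|K|\le288$, and $I=6$.

To conclude, we start as in \cite[Lemma 5.5]{Og}. A Sylow $3$-subgroup of $G$ containing $S$ has order $27$. It cannot act faithfully on $O$, because $|\GL(4,\mathbf F_2)|=2^6\cdot3^2\cdot5\cdot7$. But $S$ does act faithfully, since the two special lines are distinct. So some $g\in G$ of order $3$ with $\alpha(g)\ne1$ centralizes $O$.

Let $z\in O$ be an involution. The stabilizer in $O$ of a point of $X^z$ is $\langle z\rangle$, so $O$ is transitive on these eight points. The element $g$ of order $3$ fixes one of them. Hence it fixes all of them, with the same eigenvalues $\lambda,\lambda'\in\mu_3$. As $(gz)^3=z$, we have $X^{gz}=X^z$, and \eqref{hol} for $gz$ becomes
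$$1+\alpha(g)^{-1}=\frac8{(1+\lambda)(1+\lambda')} .$$
The left side has absolute value $1$, and the right side has absolute value at least $2$. This contradiction proves proposition \ref{odd}, and with it theorem \ref{main}.
\end{proof}

\end{document}
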